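\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\sat}{\mathrm{sat}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Small points in a radical tower]{Points of small height on $\G_m^n\times E$ in a radical tower: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plessis determined the points of small height of $\G_m$, and of an elliptic curve with supersingular reduction above $p$, over the field generated by the $p$-power roots of an algebraic number. We give a short, self-contained proof of both theorems. It uses no equidistribution, no local heights and no ramification theory of $p$-adic Lie extensions. The required metric inequality comes from one norm computation in a cyclic extension.
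\end{abstract}

\maketitle

\section{Introduction}
We use the following notation.
\begin{itemize}
\item $k$: a number field, of degree $d$ over $\Q$;
\item $p$: a prime number;
\item $|\cdot|_w$: the absolute value at a place $w$ above $p$, with $|p|_w=1/p$;
\item $K_w$, $\OO_w$: the completion of a number field $K$ at $w$, and its valuation ring;
\item $\mu_\infty$: the group of roots of unity, in which $\zeta_N$ has order $N$;
\item $\langle a\rangle_\sat=\{\zeta a^x : \zeta\in\mu_\infty,\ x\in\Q\}$, for $a\in k^*$;
\item $\langle a\rangle_{\sat,p}$: the group of $\gamma\in\overline k^*$ such that $\gamma^{p^n}\in a^\Z$ for some $n\geq0$;
\item $h=\hat h_{\G_m}$: the absolute logarithmic Weil height;
\item $\hat h_A$: the N\'eron--Tate height attached to an ample symmetric line bundle on an abelian variety $A/k$;
\item for $\G=\G_m^n\times A$ and a subgroup $\Gamma\subset\G(\overline k)$:
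\begin{itemize}
\item $O$ is the origin of $\G$, and $[N]$ is multiplication by $N$;
\item $\hat h_\G$ is the sum of the heights of the $n+1$ components;
\item $k(\Gamma)$ is the field of rationality of $\Gamma$;
\item $\Gamma_\sat$ is the set of points with a nonzero multiple in the $\End(\G)$-module generated by $\Gamma$.
\end{itemize}
\end{itemize}

R\'emond \cite[Conjecture 3.4]{Remond} proposed the following statement for $\G_m^n$ and for abelian varieties. Plessis \cite{Plessis} extended it to their products.

\begin{conj}\label{conj}
If $\Gamma\subset\G(\overline k)$ has finite rank, then $\hat h_\G$ has a positive lower bound on $\G(k(\Gamma))\setminus\Gamma_\sat$.
\end{conj}

Cases of rank zero are due to Amoroso and Zannier \cite{AZ}, Baker and Silverman \cite{BS}, and Habegger \cite{Habegger}. Amoroso \cite{Amoroso} found the first cases of positive rank, among them $\Gamma=\langle2\rangle_{\sat,3}$ in $\G_m$ over $\Q$. This note gives a new proof of the two main theorems of \cite{Plessis}.

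\begin{thm}\label{thm:torus}
For every $a\in k^*$ and every prime $p$, there is $c>0$ such that $h(\alpha)\geq c$ for all $\alpha\in k(\langle a\rangle_{\sat,p})^*\setminus\langle a\rangle_\sat$.
\end{thm}

\begin{thm}\label{thm:elliptic}
Let $a\in k^*$, let $p$ be a prime unramified in $k$, and let $E/k$ be an elliptic curve with supersingular reduction at some place above $p$. There is $c>0$ such that $\hat h_E(P)\geq c$ for all $P\in E(k(\langle a\rangle_{\sat,p}))\setminus E_\tors$.
\end{thm}

In \cite{Plessis}, both statements assume that $p$ is odd and unramified in $k$.

\begin{rmk}\label{rmk}
We may assume that $a\notin\mu_\infty$. Indeed, if $a\in\mu_\infty$, then $k(\langle a\rangle_{\sat,p})$ is generated over $k$ by the $\zeta_{p^n}$. It therefore lies in both $k(\langle2\rangle_{\sat,p})$ and $k(\langle3\rangle_{\sat,p})$, and $\langle2\rangle_\sat\cap\langle3\rangle_\sat=\mu_\infty=\langle a\rangle_\sat$.
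\end{rmk}

The proof in \cite{Plessis} imports a computation of the last ramification group of the fields $k(\zeta_{p^r},a^{1/p^s})$, with several cases according to $r$, $s$ and $a$. It also uses equidistribution on the Berkovich line, Habegger's estimates for local N\'eron heights, and Serre's description of the Galois action on supersingular torsion. Recently Conti, Del Corso, Plessis and Terracini \cite{CDPT} proved Theorem \ref{thm:torus} for every $p$, and with any finitely generated group in place of $a^\Z$. Their proof concerns $\G_m$. It rests on a height bound of Conti, Piras and Terracini \cite[Theorem 3.2]{CPT}, and through it on Sen's theorem on ramification in $p$-adic Lie extensions \cite{Sen}.

We need none of these results, because it is enough to look at cyclic extensions. In a totally ramified cyclic extension of degree $p^r$, a norm computation shows that the last ramification break is at least a constant times $\min\{p^{2r},e\}$, where $e$ is the absolute ramification index (Lemma \ref{lmm:cyclic}). The field $k(\zeta_{p^n},a^{1/p^n})$ has $e=O(p^{2n})$, and its inertia group contains two independent elements of order $p^{n-O(1)}$. The exponents match, so we obtain a metric inequality that is uniform in $n$ and holds for every automorphism of the $n$-th layer of the tower. This count is specific to rank one and does not recover the higher rank results of \cite{CDPT}. Besides it we use only textbook facts about local fields, heights and elliptic curves.

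The other ideas have known sources. The plan of a congruence followed by a descent goes back to Amoroso and Dvornicich \cite{AD}, and to \cite{Amoroso} for radical towers. Strengthening a congruence by taking $p$-th powers is a device of \cite{ADZ}, and formal groups are used in a similar way in \cite{BS}. We descend along the same tower as \cite{CDPT}, and we finish with the rank one case of a lemma of R\'emond (see \cite[Corollary 2.3]{Pottmeyer}), which we reprove. The growth of ramification breaks in cyclic extensions is classical; see \cite{Wyman}, and \cite{Hyodo} for an inequality close to \eqref{eq:growth} in degree $p^2$. The norm relation we use for it is the one in Albert's criterion for embedding cyclic extensions. The commutation argument in Lemma \ref{lmm:inertia} is that of Sah's lemma.

As in \cite{Plessis}, the two theorems combine into a case of Conjecture \ref{conj}.

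\begin{cor}
Under the hypotheses of Theorem \ref{thm:elliptic}, Conjecture \ref{conj} holds for $\G=\G_m^n\times E$ and $\Gamma=(\langle a\rangle_{\sat,p})^n\times\{O\}$.
\end{cor}

\begin{proof}
A point of $\G(k(\Gamma))$ whose height is below both constants lies in $(\langle a\rangle_\sat)^n\times E_\tors$. Hence $[N]$ sends it into $\Gamma$ for some $N\geq1$.
\end{proof}

The appendix, which is not used elsewhere, removes the hypotheses on $p$ and $E$ from Theorem \ref{thm:elliptic}.

\section{Congruences and small points}\label{sec:small}
Fix a place $v$ of $k$ above $p$. The following lemma takes the place of equidistribution in both theorems. We write the group law additively.

\begin{lmm}\label{lmm:small}
Let $\G$ be $\G_m$ or an elliptic curve over $k$ with good reduction at $v$, and let $1/p\leq\rho<1$. There are a power $q$ of $p$ and a number $\varepsilon>0$ with the following property. Let $\sigma$ be a $k$-automorphism of a finite extension $K/k$ such that
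\begin{equation}\label{eq:metric}
|\sigma x-x|_w\leq\rho\,|x|_w\qquad\text{for all $x\in K$ and all places $w\mid v$ of $K$.}
\end{equation}
Then $[q](\sigma P-P)=O$ for every $P\in\G(K)$ with $\hat h_\G(P)<\varepsilon$.
\end{lmm}

\begin{proof}
On $\G_m$, put $t(\alpha)=\alpha-1$. On an elliptic curve, choose a Weierstrass equation over $k$ that is minimal at $v$, and put $t=-x/y$. In both cases $t$ identifies the kernel of reduction at $w$ with the maximal ideal of $\OO_w$, and $[p]$ acts on it by a series in $pt+t^2\OO_v[[t]]$ \cite[IV.2.3, VII.2.2]{AEC}. Since $t$ is a rational function, there is a constant $C>0$ such that $h(t(R))\leq C(\hat h_\G(R)+1)$ for all $R\in\G(\overline k)$ outside its poles.

Put $Q=\sigma P-P$, so that $\hat h_\G(Q)\leq4\hat h_\G(P)$. We claim that, for every $w\mid v$,
\begin{equation}\label{eq:close}
Q\text{ reduces to $O$ at $w$, and }|t(Q)|_w\leq\rho .
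\end{equation}
For $\G_m$ this is \eqref{eq:metric}. An elliptic curve with good reduction extends to a projective group scheme over $\OO_v$, so reduction modulo the ideal $\mathfrak a=\{z\in\OO_w:|z|_w\leq\rho\}$ is a homomorphism. By \eqref{eq:metric}, the points $P$ and $\sigma P$ have the same reduction. Thus $Q\equiv(0:1:0)\bmod\mathfrak a$, which gives \eqref{eq:close}.

It follows that $R=[p^j]Q$ satisfies $|t(R)|_w\leq\rho^{j+1}$ for all $w\mid v$. If $R\neq O$, then $t(R)\neq0$, and the places above $v$ give
\[
\frac{j+1}{d}\log\frac1\rho\leq h(1/t(R))=h(t(R))\leq C\bigl(4p^{2j}\hat h_\G(P)+1\bigr).
\]
Choose $j$ so that the left side exceeds $2C$. Then $q=p^j$ and $\varepsilon=1/(4q^2)$ have the required property.
\end{proof}

\section{Proof of Theorem \ref{thm:torus}}\label{sec:torus}
From now on $a\in k^*\setminus\mu_\infty$. Choose roots with $\zeta_{p^{n+1}}^p=\zeta_{p^n}$, $a_0=a$ and $a_{n+1}^p=a_n$, and put
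\[
K_n=k(\zeta_{p^n},a_n),\qquad L=\bigcup_nK_n=k(\langle a\rangle_{\sat,p}).
\]
An element of $\Gal(L/k)$ sends $\zeta_{p^n}^ia_n$ to $\zeta_{p^n}^{ui+b}a_n$, where $u\in\Z_p^*$ and $b\in\Z_p$ do not depend on $n$ or $i$. This identifies $\Gal(L/k)$ with a closed subgroup of the group of affine maps $i\mapsto ui+b$ of $\Z_p$, and $\Gal(K_n/k)$ with its reduction modulo $p^n$. In particular, for $n\geq1$,
\begin{equation}\label{eq:degree}
[K_n:k]\ \text{ divides }\ (p-1)p^{2n-1}.
\end{equation}

\subsection{Metric inequality}
Let $\nu$ be the valuation of $\overline{\Q_p}$ with $\nu(\zeta_p-1)=1$, that is, $\nu(p)=p-1$.

\begin{lmm}\label{lmm:cyclic}
Let $F_0$ be a finite extension of $\Q_p(\zeta_p)$, and let $F/F_0$ be cyclic and totally ramified of degree $p^r$. Let $e$ be the ramification index of $F/\Q_p$. If $\sigma\in\Gal(F/F_0)$ has order $p$, then
\[
\nu(\sigma x-x)\geq\nu(x)+\min\{1/2,\ p^{2r-3}/e\}\qquad\text{for all }x\in F.
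\]
\end{lmm}

\begin{proof}
Choose a generator $\tau$ of $\Gal(F/F_0)$ with $\tau^{p^{r-1}}=\sigma$. For $1\leq j\leq r$, let $F_j/F_0$ be the subextension of degree $p^j$, and let $\pi_j$ be a uniformizer of $F_j$. Then $\sigma_j=\tau^{p^{j-1}}$ generates $\Gal(F_j/F_{j-1})$. Put
\[
\delta_j=\nu(\sigma_j\pi_j/\pi_j-1),\qquad S_j=\delta_1+\dots+\delta_j,\qquad S_0=0.
\]
The unit $\sigma_j\pi_j/\pi_j$ has norm $1$ in $F_{j-1}$. Its residue is therefore a $p$-th root of unity in characteristic $p$, so $\delta_j>0$.

Write $x\in F_j$ as $\sum_{i=0}^{p-1}c_i\pi_j^i$ with $c_i\in F_{j-1}$. The nonzero terms have distinct valuations. The operator $\sigma_j-1$ multiplies the $i$-th term by $(\sigma_j\pi_j/\pi_j)^i-1$, which has valuation $\delta_j$ for $0<i<p$. Hence
\begin{equation}\label{eq:layer}
\nu(\sigma_jx-x)=\nu(x-c_0)+\delta_j\geq\nu(x)+\delta_j .
\end{equation}
By Kummer theory we can choose $x\neq0$ with $\sigma_jx=\zeta_p^{-1}x$. By \eqref{eq:layer}, the element $\eta=c_0/x$ then satisfies
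\[
\sigma_j\eta=\zeta_p\eta,\qquad\nu(\eta-1)=1-\delta_j\geq0 .
\]
In particular $\nu(p)\geq(p-1)\delta_j$. Since $\Tr_{F_j/F_{j-1}}\in(\sigma_j-1)^{p-1}+p\,\Z[\sigma_j]$, it follows from \eqref{eq:layer} that this trace raises valuations by at least $(p-1)\delta_j$. This holds for every $j$, so $\Tr_{F_{j-1}/F_0}$ raises valuations by at least $(p-1)S_{j-1}$.

Suppose that $\delta_j<1/2$. Then $\eta$ is a unit, and we write $\tau\eta/\eta=1+z$. The element $z$ is fixed by $\sigma_j$, so it lies in $F_{j-1}$, and $\nu(z)\geq1-\delta_j>1/2$. The norm of $1+z$ telescopes:
\[
\zeta_p=\frac{\sigma_j\eta}{\eta}=\prod_{0\leq i<p^{j-1}}(1+\tau^iz)=1+\Tr_{F_{j-1}/F_0}(z)+z',\qquad\nu(z')\geq2\nu(z)>1.
\]
Thus $1=\nu(\Tr_{F_{j-1}/F_0}(z))\geq1-\delta_j+(p-1)S_{j-1}$. We have shown that
\begin{equation}\label{eq:growth}
\delta_j<1/2\quad\Longrightarrow\quad\delta_j\geq(p-1)S_{j-1},\quad\text{that is,}\quad S_j\geq pS_{j-1}.
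\end{equation}

By \eqref{eq:layer}, it remains to bound $\delta_r$ from below, and we may assume that $\delta_r<1/2$. Then \eqref{eq:growth} gives $S_{r-1}<1/2$, so \eqref{eq:growth} applies to every $j$. Therefore
\[
\delta_r=S_r-S_{r-1}\geq(1-1/p)S_r\geq p^{r-2}\delta_1 .
\]
Finally, $\delta_1\geq\nu(\pi_1)\geq p^{r-1}/e$.
\end{proof}

The next lemma provides the two cyclic extensions to which we apply this estimate.

\begin{lmm}\label{lmm:inertia}
Let $w$ be a place of $L$ above $v$. For some $n_0\geq2$, its inertia group $I\subset\Gal(L/k)$ contains the maps $i\mapsto i+p^{n_0}$ and $i\mapsto(1+p^{n_0})i$.
\end{lmm}

\begin{proof}
The extension $\Q_p(\zeta_{p^n})/\Q_p$ is totally ramified with group $(\Z/p^n\Z)^*$. So the multipliers $u$ of the elements of $I$ form an open subgroup of $\Z_p^*$. Choose $\phi\in I$ whose multiplier is an integer $g>1$.

Suppose that $\phi$ is central in the decomposition group $D$ of $w$. Then $\phi(a_n)/a_n^g$ is fixed by $D$, so $a^{1-g}$ is a $p^n$-th power in $k_v$ for every $n$. But $k_v^*$ is the product of $\Z$, a finite group and finitely many copies of $\Z_p$. This forces $a\in\mu_\infty$, a contradiction.

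Since $I$ is normal in $D$, it therefore contains a nontrivial commutator, and a commutator of affine maps is a translation. Being closed, $I$ contains a subgroup of finite index of the translations. So $I$ has finite index in the affine group, and is open.
\end{proof}

\begin{prop}\label{prop:metric}
There are $n_0\geq2$ and $\rho\in[1/p,1)$ such that \eqref{eq:metric} holds for $K=K_n$ whenever $n>n_0$ and $\sigma\in\Gal(K_n/K_{n-1})$.
\end{prop}

\begin{proof}
Fix $w$ and $n_0$ as in Lemma \ref{lmm:inertia}. The places of $K_n$ above $v$ are conjugate, and $\Gal(K_n/K_{n-1})$ is normal in $\Gal(K_n/k)$. So it suffices to treat $w$.

Modulo $p^n$, each of the two maps of Lemma \ref{lmm:inertia} generates a subgroup of order $p^{n-n_0}$ of the inertia group, and this subgroup fixes $\zeta_p$. Apply Lemma \ref{lmm:cyclic} to $F=(K_n)_w$ over the fixed field of either subgroup. Here $r=n-n_0$, and $e\leq dp^{2n}$ by \eqref{eq:degree}. We obtain
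\[
\nu(\sigma x-x)\geq\nu(x)+\frac1{dp^{2n_0+3}}\qquad(x\in F)
\]
when $\sigma$ is $i\mapsto i+p^{n-1}$ or $i\mapsto(1+p^{n-1})i$. These two elements generate $\Gal(K_n/K_{n-1})$. The inequality passes to products because $\sigma\sigma'x-x=\sigma(\sigma'x-x)+(\sigma x-x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:torus}}
Take $n_0$ and $\rho$ from Proposition \ref{prop:metric}, and then $q$ and $\varepsilon$ from Lemma \ref{lmm:small} for $\G_m$. Increase $n_0$ so that $q\mid p^{n_0}$ and $h(a)/p^{n_0}<\varepsilon/2$.

Let $n>n_0$, and let $\alpha\in K_n^*$ satisfy $h(\alpha)<\varepsilon$. By Lemma \ref{lmm:small}, the map $\sigma\mapsto\sigma\alpha/\alpha$ sends $\Gal(K_n/K_{n-1})$ to the $q$-th roots of unity. These lie in $K_{n-1}$, so the map is a character. The characters attached in the same way to $\zeta_{p^n}$ and $a_n$ have order dividing $p$. Their kernels meet trivially, so they generate all the characters. Hence
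\[
\alpha=\alpha'\zeta_{p^n}^ia_n^j\quad\text{with }\alpha'\in K_{n-1}^*\text{ and }0\leq i,j<p,\qquad h(\alpha')\leq h(\alpha)+\frac{p-1}{p^n}h(a).
\]

Now let $\alpha\in L^*$ satisfy $h(\alpha)<\varepsilon/2$. Since $\sum_{n>n_0}(p-1)p^{-n}h(a)<\varepsilon/2$, we can repeat this step down to level $n_0$ while the height stays below $\varepsilon$. Thus $\alpha=\beta\zeta a^x$ with $\beta\in K_{n_0}^*$, $\zeta\in\mu_\infty$ and $x\in\Q$.

By the theorems of Northcott and Kronecker, $h$ has a lower bound $c_1>0$ on $K_{n_0}^*\setminus\mu_\infty$. Fix an integer $N\geq2h(a)/c_1$. By Dirichlet's box principle, there are integers $l,s$ with $1\leq l\leq N$ and $|lx-s|\leq1/N$. If $\alpha\notin\langle a\rangle_\sat$, then $\beta^la^s\in K_{n_0}^*$ is not a root of unity, so
\[
c_1\leq h(\beta^la^s)\leq l\,h(\alpha)+|lx-s|\,h(a)\leq Nh(\alpha)+c_1/2 .
\]
The theorem follows with $c=\min\{\varepsilon/2,\ c_1/(2N)\}$. \qed

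\section{Proof of Theorem \ref{thm:elliptic}}\label{sec:elliptic}
We keep the notation of Section \ref{sec:torus}, and take for $v$ a place of supersingular reduction. By hypothesis $p$ is a uniformizer of $k_v$.

\begin{lmm}\label{lmm:torsion}
The group $E(L)$ has no point of order $p$.
\end{lmm}

\begin{proof}
The reduced curve has no point of order $p$, and its formal group has height $2$ \cite[V.3.1]{AEC}. Since $p$ is a uniformizer, the second fact means that $[p](t)=pt\,f(t)+t^{p^2}g(t)$ with $f,g$ invertible in $\OO_v[[t]]$. Suppose that $Q\in E(K_n)$ has order $p$, with $n\geq1$, and let $w\mid v$ be a place of $K_n$. By the first fact $Q$ reduces to $O$, so $0<|t(Q)|_w<1$. Then $[p]Q=O$ gives $|t(Q)|_w^{p^2-1}=|p|_w$. Hence $p^2-1$ divides the ramification index of $w$ over $v$, which divides $[K_n:k]$. This contradicts \eqref{eq:degree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
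Take $n_0$ and $\rho$ from Proposition \ref{prop:metric}, and then $q$ and $\varepsilon$ from Lemma \ref{lmm:small} for $E$. Let $P\in E(K_n)$ satisfy $\hat h_E(P)<\varepsilon$. If $n>n_0$, then $[q](\sigma P-P)=O$ for all $\sigma\in\Gal(K_n/K_{n-1})$. Lemma \ref{lmm:torsion} gives $\sigma P=P$, so $P\in E(K_{n-1})$. By induction $P\in E(K_{n_0})$. By Northcott's theorem, $\hat h_E$ has a positive lower bound on $E(K_{n_0})\setminus E_\tors$.
\end{proof}

\section{Appendix: arbitrary elliptic curves}
With two further classical results, the same proof applies to every elliptic curve. The first is Tate's uniformization, recalled below. The second is Ribet's theorem \cite{Ribet}: an abelian variety over a number field $K$ has only finitely many torsion points over $K(\mu_\infty)$.

\begin{prop}
The conclusion of Theorem \ref{thm:elliptic} holds for every $a\in k^*$, every prime $p$ and every elliptic curve $E/k$.
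\end{prop}

\begin{proof}
By Remark \ref{rmk} we may assume that $a\notin\mu_\infty$. After enlarging $k$, we may also assume that $E$ has good or split multiplicative reduction at $v$.

Lemma \ref{lmm:small} remains true in the multiplicative case. Indeed, good reduction served only to prove \eqref{eq:close}. Tate's uniformization \cite[V.3.1, V.5.3]{ATAEC} is a surjective Galois-equivariant homomorphism $\Phi:K_w^*\to E(K_w)$. On a minimal equation it satisfies $|x(\Phi(z))|_w=|z-1|_w^{-2}$ for $0<|z-1|_w<1$. So $\Phi(z)$ reduces to $O$ for such $z$, and $|t(\Phi(z))|_w=|z-1|_w$. By \eqref{eq:metric}, $\sigma$ is an isometry, and it extends to $K_w$ with the same inequality. If $P=\Phi(\xi)$, then $Q=\Phi(\sigma\xi/\xi)$, and \eqref{eq:close} follows.

Next, $E(L)[p^\infty]$ is finite. Otherwise $T=\varprojlim E(L)[p^n]$ is a free $\Z_p$-module of rank $1$ or $2$. Call $\tau$ and $\phi$ the two maps of Lemma \ref{lmm:inertia}, in that order. Since $\phi\tau\phi^{-1}=\tau^{1+p^{n_0}}$, the eigenvalues of $\tau$ on $T$ are roots of unity. So a nontrivial translation $\tau^N$ fixes a nonzero element of $T$, and hence infinitely many torsion points. Its fixed field lies in $K_s(\mu_\infty)$ for some $s$, which contradicts Ribet's theorem.

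Let $M$ be a power of $p$ that kills $E(L)[p^\infty]$, and let $P\in E(L)$ satisfy $\hat h_E(P)<\varepsilon/M^2$. Suppose that $[M]P\in E(K_n)$ with $n>n_0$. For every $\sigma\in\Gal(L/K_{n-1})$, Proposition \ref{prop:metric} and Lemma \ref{lmm:small} give $[qM](\sigma P-P)=O$, and therefore $[M](\sigma P-P)=O$. Thus $[M]P\in E(K_{n-1})$, and by induction $[M]P\in E(K_{n_0})$. We conclude by Northcott's theorem as before.
\end{proof}

\end{document}
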